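\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{citedthm}{Theorem}
\theoremstyle{definition}
\newtheorem*{de}{Definition}
\newtheorem{ex}{Example}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\title[Berezinians without General Position]{Berezinians and Recurrent
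Sequences without General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khudaverdian and Voronov showed that the traces of the exterior powers of an
even operator $A$ in a $p|q$-dimensional superspace form a recurrent sequence
of period $q$, and that the first $p+q$ of them give $\Ber A$. Both statements
need a certain resultant to be invertible. We remove this assumption. Let $h$
be the dimension of the space of intertwiners between the two diagonal blocks
of the body of $A$. Over any supercommutative ring, the traces form a recurrent
sequence of period $q+h$, the first $p+q+2h$ of them determine $\Ber A$, and
$A$ satisfies a monic equation of degree $p+q+h$. Over $\C$, all three numbers
are best possible for every body. We also show that the ideal generated by the
traces of all positive powers of the general supermatrix needs exactly
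$pq+\max(p,q)$ generators.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

\subsection{}
Let $A$ be an even $p|q\times p|q$ matrix over a supercommutative ring. Its
characteristic function has the expansion
\begin{equation*}
  R_A(z)=\Ber(1+zA)=\sum_{k\geq 0}c_k(A)z^k,\qquad c_k(A)=\Tr\Lambda^kA .
\end{equation*}
We ask three questions. What is the least period $n$ of a recurrence relation
\begin{equation}\label{eqrec}
  c_{k+n}+b_1c_{k+n-1}+\ldots+b_nc_k=0\qquad\text{for all $k>p-q$}\,?
\end{equation}
How many of the $c_k$ are needed to find $\Ber A$? What is the least degree of
a monic polynomial annihilating $A$? For operators in general position the
answers are $q$, $p+q$ and $p+q$, see~\cite{KV}. We answer these questions for
all operators.

The answers depend on one integer. If $\bar A_{00}$ and $\bar A_{11}$ are the
diagonal blocks of the body of $A$, put
\begin{equation}\label{eqh}
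  h(A)=\dim\{X : \bar A_{00}X=X\bar A_{11}\},
\end{equation}
where $X$ runs over the $p\times q$ matrices. Then $0\leq h(A)\leq pq$. General
position means $h(A)=0$, and a scalar body gives $h(A)=pq$. Our main results
are collected in the table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c}
 & $h(A)=0$ & $h(A)\leq h$ & any $A$\\ \hline
period of the recurrence & $q$ & $q+h$ & $pq+q$\\
traces determining $\Ber A$ & $p+q$ & $p+q+2h$ & $2pq+p+q$\\
degree of a monic equation & $p+q$ & $p+q+h$ & $pq+p+q$
\end{tabular}
\end{center}
These numbers are sufficient over any supercommutative ring
(Theorems~\ref{thmrec}, \ref{thmber} and~\ref{thmch}). For every complex body,
with $h$ given by~\eqref{eqh}, none of them can be lowered
(Theorem~\ref{thmsharp}).

The same method settles a related question. For $pq>0$ the algebra of
polynomial invariants of a supermatrix is not finitely generated. The ideal
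generated by the invariants of positive degree is, and we prove that the
traces $\Tr A^k$ with $1\leq k\leq pq+\max(p,q)$ form a minimal system of its
generators (Theorem~\ref{thmideal}).

Two limitations should be noted. The lower bounds are proved in characteristic
zero, and at least the first one fails in small positive characteristic. Also,
the extremal matrices for the first and third rows are found over Grassmann
algebras, while for the second row we find them only over finite-dimensional
local superalgebras.

\subsection{Motivation and background.}
The main theorem of Khudaverdian and Voronov~\cite{KV} compares the expansion
of $R_A(z)$ at zero with the expansion $\sum_{k\leq p-q}c_k^*z^k$ at infinity,
in which $c^*_{p-q}=\Ber A$. It says that $\gamma_k=c_k-c_k^*$, $k\in\Z$, is a
recurrent sequence of period $q$. From it they obtained $\Ber A$ as a ratio of
two Hankel determinants in $c_1,\ldots,c_{p+q}$. The relations for the $c_k$
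alone had been found by Kantor and Trishin~\cite{KT1}. Later
Sergeev~\cite{Se} showed that determinantal relations of this kind give
presentations of the rings of supersymmetric polynomials and Laurent
polynomials.

The vanishing of Hankel determinants is an identity valid for all $A$. But to
solve it for the next term, or for $\Ber A$, one has to divide by the resultant
$R$ of the numerator and denominator of $R_A(z)$. When $R$ is not invertible,
for instance for all matrices with body $1$ and $pq>0$, the conclusion itself
may fail.

\begin{ex}\label{exfirst}
Let $A=\begin{pmatrix}a&\xi\\ \eta&a\end{pmatrix}$ with odd $\xi,\eta$ and
$\xi\eta\neq0$. Then
\begin{equation*}
  R_A(z)=1-\frac{\xi\eta z^2}{(1+az)^2},\qquad c_1=0,\qquad c_2=-\xi\eta .
\end{equation*}
So there is no relation~\eqref{eqrec} of period $1$. For invertible $a$ we have
$\Ber A=1-\xi\eta/a^2$, while the expression $(c_2-c_1^2)/c_2$ from~\cite{KV}
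has a nilpotent denominator.
\end{ex}

For arbitrary matrices the following was known. Characteristic functions of
supermatrices were studied by Kobayashi and Nagamachi~\cite{KN}. Urrutia and
Morales~\cite[Lemma~2.1]{UM} wrote $\Ber(w-A)$ as a fraction with denominator
$\det(w-A_{11})^{p+1}$. The first two upper bounds in the last column of the
table follow at once from that formula, and we do not claim them as new. They
also proved that $A$ satisfies a monic equation of degree $2pq+p+q$, and
equations of lower degree when their fractions can be reduced.
Szigeti~\cite{Sz} obtained a monic equation of degree $(p+q)^2$. The identities
of~\cite{KT2} and~\cite{KV} with polynomial invariant coefficients have degree
$p+q$, but their leading coefficient is $\pm R$. Frenkel~\cite{Fr} solved a
different extremal problem, in which the coefficients lie in the base ring of a
Grassmann algebra of finite rank. The dependence on $h$, the degree $pq+p+q$,
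and the lower bounds for $h>0$ are, to our knowledge, new.

The upper bounds are elementary. We construct one denominator of the
Berezinian for each ordering of the basis and let these denominators cancel
against each other. For the lower bounds we average a hypothetical relation
over a conjugacy class. Here we rely on a theorem of Serganova and
Sherman~\cite{SS}, which comes from the non-vanishing of the volumes of certain
super Grassmannians (such volumes were studied earlier by Voronov~\cite{Vo}).
It is the only non-elementary result that we use.

\subsection{Notation.}
The ground ring $S=S_0\oplus S_1$ is supercommutative with unit, and its odd
elements have square zero. Matrices are even, and $\Tr$ is the supertrace. We
assume $p+q>0$ and put $c_k=0$ for $k<0$. Coefficients of recurrence relations
and of annihilating polynomials lie in $S_0$. A recurrence relation always has
leading coefficient $1$, as in~\eqref{eqrec}.

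\section{Denominators of the Berezinian}\label{secden}

Let $T$ be the general even $p|q\times p|q$ matrix, and let $\cP$ be the free
supercommutative ring generated over $\Z$ by its entries. Let $\cP'$ be
obtained from $\cP$ by inverting all principal minors of $T_{00}$ and $T_{11}$.

Choose a linear order $\prec$ on the $p+q$ indices. Gaussian elimination in
this order can be carried out over $\cP'$. It gives even invertible pivots
$e_j$, one for each index $j$. Let $n_j$ be the number of indices that come
after $j$ and have the opposite parity. Put
\begin{equation*}
  F_\prec=\prod_j e_j^{\,n_j}\prod_{j\text{ odd}}e_j\,,\qquad
  H_\prec=\prod_j e_j^{\,n_j+1}.
\end{equation*}
Here an index is called even or odd according to the parity of its basis
vector. We use $i$ for even indices and $\alpha$ for odd ones. On diagonal
matrices,
\begin{equation}\label{eqdiag}
  F_\prec=\prod_\alpha T_{\alpha\alpha}\prod_{i,\alpha}T_{(i,\alpha)}\,,\qquad
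  H_\prec=F_\prec\prod_i T_{ii}\,,
\end{equation}
where $T_{(i,\alpha)}$ is $T_{ii}$ if $i\prec\alpha$ and $T_{\alpha\alpha}$
otherwise.

\begin{prop}\label{propden}
For every order $\prec$, the elements $F_\prec$, $F_\prec\Ber T$, $H_\prec$ and
the entries of $H_\prec T^{-1}$ belong to $\cP$.
\end{prop}

\begin{proof}
The ring $\cP$ is free over the polynomial ring in the even entries, and the
inverted minors are primitive polynomials. By Gauss's lemma it is enough to
prove polynomiality over $\Q$.

Suppose first that all odd indices precede all even ones. Put
$Y=T_{00}-T_{01}T_{11}^{-1}T_{10}$. Then
\begin{equation}\label{eqbase}
  F_\prec=(\det T_{11})^{p+1},\qquad H_\prec=(\det T_{11})^{p+1}\det Y,
\end{equation}
and $F_\prec\Ber T=(\det T_{11})^p\det Y$. Each term of $\det Y$ contains at
most $p$ entries of $T_{11}^{-1}$, so these three expressions are polynomials.
Further,
\begin{equation*}
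  T^{-1}=\begin{pmatrix}
   Y^{-1}& -Y^{-1}T_{01}T_{11}^{-1}\\
   -T_{11}^{-1}T_{10}Y^{-1}&
   T_{11}^{-1}+T_{11}^{-1}T_{10}Y^{-1}T_{01}T_{11}^{-1}
  \end{pmatrix}.
\end{equation*}
Each term of an entry of $(\det Y)Y^{-1}$ contains at most $p-1$ entries of
$T_{11}^{-1}$. Hence for $(\det Y)T^{-1}$ there are at most $p+1$, and
$H_\prec T^{-1}$ is polynomial.

Any order is obtained from one of this kind by a sequence of steps, each of
which exchanges an odd index $\alpha$ with an even index $i$ immediately
following it. Let $\prec'$ be obtained from $\prec$ by such a step. After the
elimination of all indices preceding $\alpha$, let the block in the rows and
columns $\alpha,i$ be $\begin{pmatrix}y&\eta\\ \xi&x\end{pmatrix}$, and let
$\rho$ be its Berezinian. The pivots $e_\alpha,e_i$ are $y,\rho y$ for the
order $\prec$. For $\prec'$ they are $y'=y+\xi\eta/x$ and $x=\rho y'$. All other
pivots and their exponents are the same for both orders.

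Let $K$ be $F_\prec$ or $H_\prec$, and let $K'$ be the corresponding expression
for $\prec'$. The exchange lowers the exponent of $e_\alpha$ by one and raises
that of $e_i$ by one. Therefore
\begin{equation*}
  K=c\,\rho^m y^M,\qquad K'=c\,\rho^m x\,(y')^{M-1},
\end{equation*}
where $m\geq0$, $M\geq1$, and $c$ is a product of the other pivots.

Take new odd variables $\theta,\theta'$ and put $g=1+\theta E_{\alpha i}$,
$g'=1+\theta'E_{i\alpha}$, where $E_{jk}$ are the matrix units. The substitution
$T\mapsto gTg'$ does not change $c$ or $\rho$, and it replaces $y$ by
$y+\theta\xi+\eta\theta'+\theta\theta'x$. So the coefficient of $\theta\theta'$
in $K(gTg')$ is
\begin{equation*}
  c\,\rho^m\bigl(Mxy^{M-1}+M(M-1)\,\xi\eta\,y^{M-2}\bigr)=MK'.
\end{equation*}
We have $\Ber T=\Ber(gTg')$ and $T^{-1}=g'(gTg')^{-1}g$. If the proposition
holds for $\prec$, it follows that
\begin{equation*}
  F_\prec(gTg'),\quad F_\prec(gTg')\Ber T,\quad H_\prec(gTg'),\quad
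  H_\prec(gTg')\,T^{-1}
\end{equation*}
are polynomial. Their coefficients of $\theta\theta'$ give the statement for
$\prec'$.
\end{proof}

\begin{Rem}
The exchange of $\alpha$ and $i$ is an odd reflection, familiar from the
representation theory of Lie superalgebras. It is used there to pass between
highest weight vectors for different Borel subalgebras.
\end{Rem}

\section{Recurrence Relations for an Arbitrary Operator}\label{secrec}

Let $A$ be a matrix over $S$. A maximal ideal $\mathfrak m$ of $S$ contains
$S_1$. So the reduction $\bar A$ of $A$ modulo $\mathfrak m$ is a block-diagonal
matrix over the field $\Bbbk=S/\mathfrak m$. If $S$ is local, $\bar A$ is called
the \emph{body} of $A$.

\begin{de}
The \emph{resonance index} $h(A)$ is the maximum of the dimension~\eqref{eqh}
over all maximal ideals of $S$.
\end{de}

The determinant of the map $X\mapsto\bar A_{00}X-X\bar A_{11}$ is the product of
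the differences of the eigenvalues of the two blocks. This is the reduction of
the resultant $R$ of~\cite{KV}. Hence $h(A)=0$ exactly when $R$ is invertible.

It is convenient to use the variable $w=-1/z$, in which
\begin{equation*}
  \Ber(w-A)=\sum_{k\geq0}(-1)^kc_k\,w^{p-q-k}\in S_0((w^{-1})).
\end{equation*}
Consider two ideals of $S_0[w]$:
\begin{equation*}
  I(A)=\{\Phi:\Phi(w)\Ber(w-A)\in S_0[w]\},\qquad
  I'(A)=\{\Phi:\Phi(A)=0\}.
\end{equation*}
Let $Q(z)=1+b_1z+\ldots+b_nz^n$. Comparison of coefficients shows that the
following are equivalent:
\begin{itemize}
\item relation~\eqref{eqrec} holds;
\item $QR_A$ is a polynomial of degree at most $n+p-q$;
\item the monic polynomial $w^nQ(-1/w)$ belongs to $I(A)$.
\end{itemize}

\begin{prop}\label{propmonic}
If $h\geq h(A)$, then $I(A)$ contains a monic polynomial of degree $q+h$, and
$I'(A)$ contains a monic polynomial of degree $p+q+h$.
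\end{prop}

\begin{proof}
Let $U,U'$ be block-diagonal matrices over $S_0[w]$ whose blocks have
determinant $1$, and put $\tilde T=U(w-A)U'$. Then $\Ber\tilde T=\Ber(w-A)$, so
$F_\prec(\tilde T)\in I(A)$ by Proposition~\ref{propden}. The same proposition
gives a polynomial matrix $N$ with $(w-A)N=H_\prec(\tilde T)\cdot1$. As in the
usual proof of the Cayley--Hamilton theorem, this implies
$H_\prec(\tilde T)\in I'(A)$.

Taking $U=U'=1$ in~\eqref{eqbase}, we see that both ideals contain monic
polynomials. So $S_0[w]/I(A)$ is a finitely generated $S_0$-module. The ideal
$I(A)$ contains a monic polynomial of degree $n$ exactly when
$1,w,\ldots,w^{n-1}$ generate this module. By Nakayama's lemma, this happens
exactly when, for every maximal ideal $\mathfrak m$, the image of $I(A)$ in
$\Bbbk[w]$ has a generator of degree at most $n$. The same applies to $I'(A)$.

Fix $\mathfrak m$. By adding polynomial multiples of rows and columns to other
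rows and columns, bring $w-\bar A_{00}$ and $w-\bar A_{11}$ to diagonal forms
$\diag(u_i)$ and $\diag(v_\alpha)$. These operations lift to $S_0[w]$. So we may
choose $U,U'$ such that $\tilde T$ reduces to $\diag(u_i\,|\,v_\alpha)$. The
solutions of $\bar A_{00}X=X\bar A_{11}$ are the $\Bbbk[w]$-homomorphisms from
$\bigoplus\Bbbk[w]/(v_\alpha)$ to $\bigoplus\Bbbk[w]/(u_i)$. This gives the
classical formula of Frobenius and Cecioni:
\begin{equation*}
  h(\bar A)=\sum_{i,\alpha}\deg\gcd(u_i,v_\alpha).
\end{equation*}
Thus the polynomial
\begin{equation*}
  f=\prod_\alpha v_\alpha\prod_{i,\alpha}\gcd(u_i,v_\alpha)
\end{equation*}
has degree $q+h(\bar A)$.

Let $\varpi\in\Bbbk[w]$ be irreducible. Choose $\prec$ so that the
multiplicities of $\varpi$ in the diagonal entries $u_i,v_\alpha$ do not
decrease. By~\eqref{eqdiag}, $\varpi$ has the same multiplicity in the reduction
of $F_\prec(\tilde T)$ as in $f$. Since $\varpi$ is arbitrary, the generator of
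the image of $I(A)$ divides $f$. In the same way, the generator of the image of
$I'(A)$ divides $f\prod u_i$, which has degree $p+q+h(\bar A)$.
\end{proof}

If $A$ is invertible, then $R_A$ is a fraction with the denominator
$\det(1+zA_{11})^{p+1}$, whose lowest and highest coefficients are both
invertible. So an equality $QR_A=P$ with polynomial $P,Q$ holds for the
expansion at zero if and only if it holds for the expansion at infinity.
Subtracting one from the other, as in~\cite{KV}, we get $Q\sum\gamma_kz^k=0$.
This proves our first theorem.

\begin{thm}\label{thmrec}
Let $A$ be an even $p|q\times p|q$ matrix over any supercommutative ring, and
let $h\geq h(A)$. Then the traces $c_k=\Tr\Lambda^kA$ satisfy a
relation~\eqref{eqrec} of period $q+h$. If $A$ is invertible, the differences
$\gamma_k=c_k-c_k^*$ satisfy the same relation for all $k\in\Z$. \qed
\end{thm}

For $h=0$ this is Theorem~1 of~\cite{KV}.

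\begin{ex}
Suppose that $\bar A_{00}$ and $\bar A_{11}$ are Jordan cells with the same
eigenvalue. Then $h(A)=\min(p,q)$. The period is at most $2q$, however large
$p$ is, whereas the denominator $\det(w-A_{11})^{p+1}$ gives only $pq+q$.
\end{ex}

\section{Finding the Berezinian from Traces}\label{secber}

Theorem~\ref{thmrec} does not exhibit the coefficients $b_i$. They can be found
from the traces alone by the usual Pad\'e procedure.

\begin{thm}\label{thmber}
Let $h\geq h(A)$, $m=p+h$ and $n=q+h$.

{\rm(a)} The linear system
\begin{equation}\label{eqsystem}
  c_k+b_1c_{k-1}+\ldots+b_nc_{k-n}=0,\qquad k=m+1,\ldots,m+n,
\end{equation}
which involves only $c_1,\ldots,c_{p+q+2h}$, is solvable. Every solution
satisfies~\eqref{eqrec}. If $A$ is invertible, every solution satisfies
\begin{equation}\label{eqber}
  b_n\Ber A=c_m+b_1c_{m-1}+\ldots+b_nc_{m-n}.
\end{equation}
If moreover $S$ is local or $h=pq$, there is a solution with $b_n$ invertible.

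{\rm(b)} Let $A,B$ be two $p|q\times p|q$ matrices with $c_k(A)=c_k(B)$ for
$k\leq p+q+h(A)+h(B)$. Then $R_A=R_B$. In particular, $\Ber A=\Ber B$ if $A$
and $B$ are invertible.
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thmrec}, $QR_A=P$ with $Q(0)=1$, $\deg Q\leq n$ and
$\deg P\leq m$. The coefficients of $Q$ solve~\eqref{eqsystem}. Any other
solution gives $\tilde QR_A=\tilde P+O(z^{m+n+1})$ with $\deg\tilde P\leq m$.
Then $\tilde QP-Q\tilde P$ is divisible by $z^{m+n+1}$ and has degree at most
$m+n$. So it vanishes, and $\tilde QR_A=\tilde P$. Expanding this equality at
infinity and taking the coefficient of $z^m$, we get~\eqref{eqber}.

For $h=pq$, the solution $Q=\det(1+zA_{11})^{p+1}$ has $b_n$ invertible. For
local $S$, take a monic $\Phi\in I(A)$ of the least degree. By the proof of
Proposition~\ref{propmonic}, its reduction generates the image of $I(A)$. Hence
this reduction divides $\det(w-\bar A_{11})^{p+1}$, and $\Phi(0)$ is invertible.
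The polynomial $(w-1)^{n-\deg\Phi}\Phi$ gives the required solution.

(b) Write $R_A=P_A/Q_A$ and $R_B=P_B/Q_B$ as above, with $h=h(A)$ and $h=h(B)$
respectively. Then
\begin{equation}\label{eqpade}
  Q_AQ_B(R_A-R_B)=P_AQ_B-P_BQ_A
\end{equation}
is a polynomial of degree at most $N=p+q+h(A)+h(B)$. It is divisible by
$z^{N+1}$, so it is zero.
\end{proof}

For $h=0$ the determinant of~\eqref{eqsystem} is $\pm R$, and Cramer's rule
turns~\eqref{eqber} into the formula of~\cite{KV}.

Suppose that $A,B$ are invertible and that their traces agree only for $k<N$.
The coefficient of $z^N$ in~\eqref{eqpade}, together with~\eqref{eqber}, gives
\begin{equation}\label{eqlast}
  c_N(A)-c_N(B)=b\,b'\,(\Ber A-\Ber B),
\end{equation}
where $b,b'$ are the coefficients of $z^{q+h(A)}$ in $Q_A$ and of $z^{q+h(B)}$
in $Q_B$. So if the $N$-th traces differ, the Berezinians differ too.

\begin{ex}
For odd $\xi,\eta$ consider the $1|1\times1|1$ matrices
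\begin{equation*}
  A=\begin{pmatrix}1+\xi\eta&\xi\\ \eta&1\end{pmatrix},\qquad
  B=\begin{pmatrix}3+\xi\eta&\xi\\ -\eta&3\end{pmatrix}.
\end{equation*}
We have $\Tr A^k=\Tr B^k=k^2\xi\eta$ for $k=1,2,3$, so $c_1,c_2,c_3$ agree. But
$\Ber A=1$ and $\Ber B=1+\frac49\,\xi\eta$. Here $h(A)=h(B)=1$, and all four
traces in Theorem~\ref{thmber} are needed.
\end{ex}

\section{The Cayley--Hamilton Identity}\label{secch}

The second half of Proposition~\ref{propmonic}, with the explicit
formula~\eqref{eqbase}, is the following statement.

\begin{thm}\label{thmch}
An even $p|q\times p|q$ matrix $A$ over any supercommutative ring satisfies a
monic equation of degree $p+q+h(A)$. Every such matrix is annihilated by the
monic polynomial
\begin{equation*}
  \det(w-A_{11})^{p+1}\,
  \det\bigl(w-A_{00}-A_{01}(w-A_{11})^{-1}A_{10}\bigr)
\end{equation*}
of degree $pq+p+q$. \qed
\end{thm}

\begin{ex}
For $A=\begin{pmatrix}x&\xi\\ \eta&y\end{pmatrix}$ this polynomial is
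$(w-y)\bigl((w-x)(w-y)-\xi\eta\bigr)$. It has degree $3$, while the equations
of~\cite{UM} and~\cite{Sz} have degree $4$.
\end{ex}

\section{Averaging over a Conjugacy Class}\label{secav}

From now on we work over $\C$. Put $G=\GL(p|q)$, $d=\min(p,q)$ and $r=|p-q|$,
so that $pq=d(d+r)$. Decompose $V=\C^{p|q}$ into coordinate subspaces
\begin{equation*}
  V=W_0\oplus W_1\oplus\ldots\oplus W_d\,,
\end{equation*}
where $W_1,\ldots,W_d$ have dimension $1|1$, and $W_0$ is purely even or purely
odd of dimension $r$. Let $E_j$ be the projection onto $W_j$. Let
$L=\SL(W_1)\times\ldots\times\SL(W_d)$, and let $\cF=\C[G/L]$ be the algebra of
regular functions on $G$ invariant under right multiplication by $L$.

\begin{citedthm}[Serganova and Sherman {\cite[Theorem 1.1(1)]{SS}}]
The constants form a direct summand of the $G$-module $\cF$.
\end{citedthm}

Thus there is an even $G$-invariant linear functional $\int$ on $\cF$ with
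$\int1=1$. The permutations of $W_1,\ldots,W_d$ normalize $L$ and act on $\cF$
by right translations. After averaging over them, we may assume that $\int$ is
invariant under these permutations as well.

Let $g$ be the general element of $G$. The matrices $\pi_j=gE_jg^{-1}$ have
entries in $\cF$. They are orthogonal idempotents, with $\Tr\pi_0=p-q$ and
$\Tr\pi_j=0$ for $j\geq1$. For a polynomial $f$ in the entries of a
$p|q\times p|q$ matrix, put
\begin{equation*}
  D(t)=t_1\pi_1+\ldots+t_d\pi_d\,,\qquad \mu(f)=\int f(D(t)).
\end{equation*}
Then $\mu(f)$ is a symmetric polynomial in $t_1,\ldots,t_d$, with constant term
$f(0)$. If $f$ is homogeneous, $\mu(f)$ is homogeneous of the same degree.

\begin{prop}\label{propdiv}
For every $f$, the derivative $\p_{t_1}\cdots\p_{t_d}\,\mu(f)$ is divisible by
\begin{equation*}
  \Delta(t)=\prod_{j<k}(t_j-t_k)^2\prod_jt_j^{\,r},
\end{equation*}
a polynomial of degree $pq-d$.
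\end{prop}

\begin{proof}
We may assume $d\geq1$. We integrate by parts, as one does to obtain
Schwinger--Dyson equations for matrix integrals. To avoid signs, we adjoin
auxiliary odd constants and work only with even matrices and even functions.
Identities for separate matrix entries then follow by linearity.

For a constant matrix $\Xi$, let $\p_\Xi$ be the derivative along
$g\mapsto(1+\e\Xi)g$. Then $\p_\Xi\pi_j=[\Xi,\pi_j]$ and $\int\p_\Xi u=0$ for
all $u\in\cF$. By linearity in $\Xi$, the derivation $\p_C$ is defined also for
a matrix $C$ with entries in $\cF$, and $\p_C\pi_j=[C,\pi_j]$. The Leibniz rule
gives
\begin{equation}\label{eqparts}
  \int(\p_Cu+u\dv C)=0,
\end{equation}
where $\dv C$ is the supertrace of the linear map $\Xi\mapsto\p_\Xi C$.

Take $C=\pi_1B\pi_j$, where $j\neq1$ and $B$ is constant. Then
\begin{equation*}
  \p_\Xi C=\Xi C-\pi_1\Xi B\pi_j+\pi_1B\,\Xi\,\pi_j-C\,\Xi .
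\end{equation*}
The supertrace of a map $\Xi\mapsto M\Xi M'$ is $\Tr M\Tr M'$. Since
$\Tr\pi_1=0$, we get
\begin{equation*}
  \dv C=\Tr\pi_j\cdot\Tr(\pi_1B),\qquad \p_C\pi_1=-C,\qquad \p_C\pi_j=C,
\end{equation*}
and $\p_C\pi_l=0$ for $l\neq1,j$. In particular, $\p_C$ annihilates the
subalgebra $\cF_j$ generated by the entries of $\pi_1+\pi_j$ and of the $\pi_l$
with $l\neq1,j$.

\emph{The factors $(t_j-t_k)^2$.} Let $d\geq2$ and $j=2$, so that $\dv C=0$.
Apply~\eqref{eqparts} to $u=\varphi\Tr(\pi_1B')$, where $\varphi\in\cF_2$ and
$B'$ is constant. We get
\begin{equation*}
  \int\varphi\,\Tr(\pi_1B\pi_2B')=0 .
\end{equation*}
As $B$ and $B'$ are arbitrary, the product of $\varphi$ with any entry of
$\pi_1$ and any entry of $\pi_2$ has integral zero. For $t_1=t_2$ the entries
of $D(t)$ lie in $\cF_2[t]$, and $\p_{t_1}\p_{t_2}f(D(t))$ is a sum of such
products. So $\p_{t_1}\p_{t_2}\mu(f)$ vanishes for $t_1=t_2$. Being symmetric in
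$t_1,t_2$, it is divisible by $(t_1-t_2)^2$.

\emph{The factors $t_j^{\,r}$.} Let $j=0$. We claim that
\begin{equation}\label{eqmoments}
  \int\varphi\,\pi_1^{\otimes k}=0\qquad
  \text{for $\varphi\in\cF_0$ and $1\leq k\leq r$}.
\end{equation}
We use induction on $k$. Apply~\eqref{eqparts} with $C=\pi_1B_k\pi_0$ and
$u=\varphi\prod_{l<k}\Tr(\pi_1B_l)$, where $B_1,\ldots,B_k$ are constant. For
$l<k$ we have
\begin{equation*}
  \p_C\Tr(\pi_1B_l)=\Tr(\pi_1B_k\pi_1B_l)
  -\Tr\bigl(\pi_1B_k(\pi_0+\pi_1)B_l\bigr).
\end{equation*}
The last term produces an expression of degree $k-1$ in $\pi_1$ with
coefficients in $\cF_0$, whose integral is zero by induction. (For $k=1$ there
are no such terms.) What remains is
\begin{equation*}
  \int\varphi\,\Tr\bigl((p-q+J_k)\,\pi_1^{\otimes k}\,
  (B_1\otimes\ldots\otimes B_k)\bigr)=0,
\end{equation*}
where $J_k=\sum_{l<k}(l\;k)$ is the Jucys--Murphy element acting on
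$V^{\otimes k}$. Hence $(p-q+J_k)\int\varphi\,\pi_1^{\otimes k}=0$. In the
standard basis $J_k$ is a sum of $k-1$ signed permutation matrices, so its norm
is at most $k-1<|p-q|$. Thus $p-q+J_k$ is invertible, which
proves~\eqref{eqmoments}.

For $t_1=0$ the entries of $D(t)$ lie in $\cF_0[t]$. By~\eqref{eqmoments}, the
coefficients of $t_1,\ldots,t_1^r$ in $\mu(f)$ vanish. So $\p_{t_1}\mu(f)$ is
divisible by $t_1^r$.

Both divisibility properties persist under differentiation in the remaining
variables. The proposition follows by symmetry.
\end{proof}

This proposition shows that roots which coalesce when a matrix tends to zero
force a root of much higher multiplicity in the limit. We need this for
functions of one and of two matrices. Let $Z_1,\ldots,Z_s$ be independent
general $p|q\times p|q$ matrices. Let $D_1,\ldots,D_s$ be independent copies of
$D(t)$, with parameters $t_{\sigma j}$, where $1\leq\sigma\leq s$ and
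$1\leq j\leq d$. The order of a root is understood in terms of the vanishing of
derivatives in $w$.

\begin{prop}\label{propmult}
Let $\Psi(w;Z_1,\ldots,Z_s)$ be a polynomial in $w$ whose coefficients are even
formal power series in the entries of the $Z_\sigma$. Suppose that
$\Psi(w;D_1,\ldots,D_s)$ vanishes to order at least $\kappa$ at $w=0$, and to
order at least $\nu\geq1$ at each $w=t_{\sigma j}$. Then $\Psi(w;0,\ldots,0)$
is divisible by $w^N$, where
\begin{equation*}
  N=\kappa+s\bigl(pq+(\nu-1)d\bigr).
\end{equation*}
\end{prop}

\begin{proof}
Split $\Psi$ into components homogeneous in $w$ and the matrix entries jointly.
Each component satisfies the hypothesis. So let $\Psi$ be homogeneous of degree
$m$, with $\Psi(w;0,\ldots,0)\neq0$. We have to show that $m\geq N$.

Apply $\mu$ in each matrix argument. This gives a homogeneous polynomial
$\psi(w,t)$ of degree $m$ with complex coefficients. It is nonzero, because
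$\psi(w,0)=\Psi(w;0,\ldots,0)$. By hypothesis it is divisible by
$w^\kappa\prod(w-t_{\sigma j})^\nu$.

Let $\psi'$ be obtained by differentiating $\psi$ once in each of the $sd$
variables $t_{\sigma j}$. In the coordinates $w$ and $t_{\sigma j}-w$, every
monomial of $\psi$ contains all the $t_{\sigma j}-w$. So $\psi'\neq0$. Now
$\psi'$ is divisible by $w^\kappa\prod(w-t_{\sigma j})^{\nu-1}$. By
Proposition~\ref{propdiv} it is also divisible by
$\prod_\sigma\Delta(t_{\sigma1},\ldots,t_{\sigma d})$. These two polynomials are
coprime. Therefore
\begin{equation*}
  m-sd\geq\kappa+sd(\nu-1)+s(pq-d).\qedhere
\end{equation*}
\end{proof}

\section{Exactness of the Bounds}\label{secsharp}

Fix a block-diagonal complex matrix $\bar A$ of format $p|q$, and put
$h=h(\bar A)$. Let $A$ be the general matrix, and let $\cO$ be the local ring at
$\bar A$ of the polynomial superalgebra in its entries. Let $B$ be a second
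general matrix, and let $\cO^{(2)}$ be the local ring at $(\bar A,\bar A)$ of
the polynomial superalgebra in the entries of $A$ and $B$. Put
$\delta_k=\Tr A^k-\Tr B^k$.

\begin{prop}\label{propgeneral}
{\rm(i)} A monic polynomial over $\cO$ that lies in $I(A)$ has degree at least
$q+h$.

{\rm(ii)} A monic polynomial over $\cO$ that lies in $I'(A)$ has degree at least
$p+q+h$.

{\rm(iii)} If $\delta_{n+1}\in(\delta_1,\ldots,\delta_n)$ in $\cO^{(2)}$, then
$n\geq p+q+2h$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a diagonal body.} Bring both blocks of $\bar A$ to
Jordan form. To each Jordan cell, of size $m$, add $\e\diag(1,2,\ldots,m)$. For
small $\e\neq0$ the new matrix is diagonalizable. Two cells of sizes $m,m'$ with
the same eigenvalue now have $\min(m,m')$ common eigenvalues, and cells with
different eigenvalues have none. So the resonance index is unchanged.

Each hypothesis of the proposition is an identity involving finitely many
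rational functions regular at the given point. It remains valid at nearby
points. We may therefore assume that $\bar A$ is diagonal. If its eigenspace
$V_\tau$ for the eigenvalue $\tau$ has dimension $p_\tau|q_\tau$, then
$h=\sum_\tau p_\tau q_\tau$.

\emph{Step 2: a monic polynomial in case} (iii). As in~\cite{KT2,KV}, we
differentiate the relation between traces. Let
$\delta_{n+1}=\sum_{k=1}^nf_k\delta_k$ with even $f_k$. Put
\begin{equation*}
  \Phi(w;A,B)=w^n-\frac1{n+1}\sum_{k=1}^nkf_k(A,B)\,w^{k-1}.
\end{equation*}
Let $A',B'$ be matrices that can be substituted for $A,B$ and that have the same
characteristic function. Substitute $A'+\e\Xi$ and $B'$, where $\e^2=0$ and
$\Xi$ is a matrix with new independent entries. Then $\delta_k$ becomes
$\e k\Tr\bigl((A')^{k-1}\Xi\bigr)$. It follows that the polynomial
$\Phi(w;A',B')$ annihilates $A'$. In the same way it annihilates $B'$.

In cases (i) and (ii), let $\Phi(w;A)$ be the given monic polynomial. We shall
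prove that, at the body, $\Phi$ has the root $\tau$ with multiplicity at least
\begin{equation}\label{eqmults}
  q_\tau+p_\tau q_\tau,\qquad p_\tau+q_\tau+p_\tau q_\tau,\qquad
  p_\tau+q_\tau+2p_\tau q_\tau
\end{equation}
in cases (i), (ii), (iii) respectively. Summation over $\tau$ will finish the
proof.

\emph{Step 3: test matrices.} Fix $\tau$ and use the notation of
Section~\ref{secav} for the space $V_\tau$. Thus $d=\min(p_\tau,q_\tau)$ and
$r=|p_\tau-q_\tau|$. For a matrix $Z$ acting in $V_\tau$, extended by zero to
the other eigenspaces, put
\begin{equation*}
  \Psi(w;Z)=\Phi(\tau+w;\bar A+Z),
\end{equation*}
and expand the coefficients into power series in $Z$. In case (iii) define
$\Psi(w;Z_1,Z_2)$ in the same way. We substitute
\begin{equation}\label{eqtest}
  Z=g\,(t_1E_1+\ldots+t_dE_d+N)\,g^{-1}.
\end{equation}
Here $N$ is either $N_0$, which is $u$ times a nilpotent Jordan cell on $W_0$,
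or
\begin{equation*}
  N_j=\begin{pmatrix}0&\xi\\ \eta&0\end{pmatrix}\quad\text{on }W_j,\quad j\geq1,
\end{equation*}
where $u$ is an even variable and $\xi,\eta$ are odd variables. The substitution
takes values in $\C[G][[t,u]][\xi,\eta]$. For $u=\xi=\eta=0$ we have $Z=D(t)$.
Denote by $\Psi_0(w)$ the value of $\Psi$ at $D(t)$, or at $(D_1,D_2)$ in case
(iii). We find the numbers $\kappa$ and $\nu$ of Proposition~\ref{propmult}.

\emph{Case} (i). Write $\Ber(w+\tau-\bar A)=\rho^+(w)/\rho^-(w)$ with coprime
monic complex polynomials $\rho^\pm$. For $N=N_j$, the hypothesis says that
\begin{equation*}
  \Psi\cdot\frac{\rho^+(w)}{\rho^-(w)}
  \Bigl(1-\frac{\xi\eta}{(w-t_j)^2}\Bigr)
\end{equation*}
is a polynomial in $w$. Multiplying by $\rho^-$, we see that $\Psi_0\rho^+$ has
a double root at $t_j$. Since $\rho^+(t_j)$ is not a zero divisor, $\Psi_0$ has
a double root at $t_j$.

For $N=0$ we find that $\Psi_0\rho^+/\rho^-$ is a polynomial. The function
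$\rho^+/\rho^-$ has order $p_\tau-q_\tau$ at zero. So we may take $s=1$,
$\nu=2$ and $\kappa=\max(q_\tau-p_\tau,0)=q_\tau-d$. This gives the first number
in~\eqref{eqmults}.

\emph{Case} (ii). The polynomial $\Psi$ annihilates the matrix~\eqref{eqtest},
hence every diagonal block of $\sum t_jE_j+N$.

Take $N=N_0$ and write $\Psi=\sum\varphi_kw^k$. Then $\varphi_ku^k=0$, hence
$\varphi_k=0$, for $k<r$. So $\Psi_0$ is divisible by $w^r$.

Take $N=N_j$ and write $\Psi=\sum\varphi_k(w-t_j)^k$. We have
$N_j^2=\diag(\xi\eta,-\xi\eta)$ and $N_j^3=0$. Therefore
\begin{equation}\label{eqblock}
  \varphi_0\pm\varphi_2\,\xi\eta=0,\qquad \varphi_1\xi=0 .
\end{equation}
Hence $\varphi_0,\varphi_1,\varphi_2$ vanish for $\xi=\eta=0$. So we may take
$s=1$, $\nu=3$ and $\kappa=r$. Since $r+2d=p_\tau+q_\tau$, this gives the second
number in~\eqref{eqmults}.

\emph{Case} (iii). Put $\eta=0$. Then every matrix~\eqref{eqtest} has
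characteristic function $1$, and $\bar A+Z$ has the same characteristic function
as $\bar A$. Substitute two independent matrices~\eqref{eqtest} for $Z_1,Z_2$,
with $N=0$ in one of them. By Step~2, $\Psi$ annihilates both.

As in case (ii), $N=N_0$ shows that $\Psi_0$ is divisible by $w^r$.
Equations~\eqref{eqblock} with $\eta=0$ show that $\Psi_0$ has a double root at
each $t_{\sigma j}$. So we may take $s=2$, $\nu=2$ and $\kappa=r$. This gives
the third number in~\eqref{eqmults}.
\end{proof}

We can now state the converse of Theorems~\ref{thmrec}, \ref{thmber}
and~\ref{thmch}.

\begin{thm}\label{thmsharp}
Let $\bar A$ be any block-diagonal complex matrix of format $p|q$, and let
$h=h(\bar A)$.

{\rm(a)} Over some finitely generated Grassmann algebra there is a matrix with
body $\bar A$ whose traces satisfy no relation~\eqref{eqrec} of period less than
$q+h$, and which satisfies no monic equation of degree less than $p+q+h$.

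{\rm(b)} Put $N=p+q+2h$. Over some finite-dimensional local supercommutative
$\C$-algebra there are matrices $A,B$ with body $\bar A$ such that
$c_k(A)=c_k(B)$ for $k<N$, but $c_N(A)\neq c_N(B)$. If $\bar A$ is invertible,
then $\Ber A\neq\Ber B$.

In particular, for $\bar A=1$ the numbers $pq+q$, $pq+p+q$ and $2pq+p+q$ are
attained.
\end{thm}

\begin{proof}
(a) For a monic $\Phi$ of given degree, the condition $\Phi\in I'(A)$ is a
finite system of linear equations on the coefficients of $\Phi$. So is the
condition $\Phi\in I(A)$. It says that $\Phi$ times the numerator of
$\Ber(w-A)$ has remainder zero on division by the monic denominator
$\det(w-A_{11})^{p+1}$. Both systems are compatible with a change of the ground
ring. By Proposition~\ref{propgeneral}, they have no solutions over $\cO$ in the
stated degrees. Now apply part (b) of the lemma in the Appendix.

(b) By Proposition~\ref{propgeneral},
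$\delta_N\notin(\delta_1,\ldots,\delta_{N-1})$. By part (a) of the same lemma,
there is a finite-dimensional local quotient of $\cO^{(2)}$ in which
$\delta_1=\ldots=\delta_{N-1}=0$ and $\delta_N\neq0$. Newton's formulae give the
statement about the $c_k$. The statement about Berezinians follows
from~\eqref{eqlast}.
\end{proof}

\begin{Rem}
Characteristic zero is essential. Let $\ell$ be a prime with $\ell=0$ in $S$,
and put $Y'=T_{11}-T_{10}T_{00}^{-1}T_{01}$. The difference
$\det Y'-\det T_{11}$ is a sum of even terms of square zero, so
$(\det Y')^\ell=(\det T_{11})^\ell$. Hence
\begin{equation*}
  (\det T_{11})^\ell\Ber T=\det T_{00}\,(\det Y')^{\ell-1}.
\end{equation*}
The only possible denominators on the two sides are powers of $\det T_{11}$ and
of $\det T_{00}$ respectively, so both sides are polynomials. Thus the period
$q\ell$ always suffices. For $\ell\leq p$ and $q>0$ it is less than $pq+q$.
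\end{Rem}

\section{The Ideal Generated by the Traces}\label{secideal}

An ordinary complex $p\times p$ matrix is nilpotent as soon as the traces of its
first $p$ powers vanish, and fewer powers do not suffice. Here is the
counterpart of this statement for the ideal of traces of a supermatrix.

\begin{thm}\label{thmideal}
Let $A$ be the general $p|q\times p|q$ matrix over $\C$, and put
$N=pq+\max(p,q)$. In the polynomial superalgebra in the entries of $A$, the
ideal generated by all $\Tr A^k$, $k\geq1$, is minimally generated by
\begin{equation*}
  \Tr A,\ \Tr A^2,\ \ldots,\ \Tr A^N .
\end{equation*}
\end{thm}

\begin{proof}
Modulo these $N$ traces we have $c_1=\ldots=c_N=0$. By Theorem~\ref{thmrec},
$QR_A=P$ with $Q(0)=1$, $\deg Q\leq pq+q$ and $\deg P\leq pq+p$. The polynomial
$P-Q=Q(R_A-1)$ has degree at most $N$ and is divisible by $z^{N+1}$. So $R_A=1$,
and all the $\Tr A^k$ vanish.

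The generators are homogeneous of distinct degrees. So for minimality it is
enough to show that a relation
\begin{equation*}
  \Tr A^{n+1}=\sum_{k=1}^nf_k\Tr A^k
\end{equation*}
forces $n\geq N$. Differentiate it as in Step~2 of the proof of
Proposition~\ref{propgeneral}. We obtain a monic polynomial $\Psi(w;A)$ of
degree $n$ that annihilates every matrix $A$ with $R_A=1$.

This applies to the matrices~\eqref{eqtest} with $\eta=0$. As in case (iii) of
that proof, $\Psi(w;D(t))$ is divisible by $w^r$ and has a double root at each
$t_j$. Proposition~\ref{propmult} with $s=1$, $\nu=2$ and $\kappa=r$ gives
$n\geq r+pq+d=N$.
\end{proof}

\appendix
\section{Passing to Finite-Dimensional Ground Rings}

Let $\cO$ be the local ring at the origin of a polynomial superalgebra over $\C$
in finitely many variables. Denote its even variables by $x_1,\ldots,x_l$.

\begin{lem}
{\rm(a)} If $J$ is an ideal of $\cO$ generated by even elements and $f\notin J$,
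then $f$ has a nonzero image in some finite-dimensional local quotient of
$\cO/J$.

{\rm(b)} Suppose that each of finitely many finite linear systems over $\cO$ has
no solution in even elements. Then the same is true after some local
homomorphism from $\cO$ to a finitely generated Grassmann algebra.
\end{lem}

\begin{proof}
The ring $\cO$ is a finite module over the Noetherian local ring
$\C[x]_{(x)}$. By Krull's intersection theorem, an element of $\cO^k$ lying
outside a $\C[x]_{(x)}$-submodule stays outside it modulo
$(x_1^M,\ldots,x_l^M)$, for all large $M$. This proves (a). It also shows that
the systems in (b) have no even solutions over
$\cO_M=\cO/(x_1^M,\ldots,x_l^M)$.

The algebra $\C[x]/(x^M)$ in one variable embeds into a Grassmann algebra by
\begin{equation*}
  x\mapsto\theta_1\theta_1'+\ldots+\theta_{M-1}\theta_{M-1}'.
\end{equation*}
It is injective as a module over itself, so this embedding has an even
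$\C[x]$-linear retraction. Take the tensor product of these embeddings over
$x_1,\ldots,x_l$ and adjoin the odd variables of $\cO$. We get an embedding of
$\cO_M$ into a Grassmann algebra, with an even $\cO_M$-linear retraction. The
retraction would carry an even solution over the Grassmann algebra to an even
solution over $\cO_M$.
\end{proof}

\end{document}
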